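\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Cum}{\mathrm{Cum}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Existence of isotropic fields with prescribed angular polyspectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marinucci and Peccati found the algebraic form that the polyspectra of a strongly isotropic field on $S^2$ must take. We determine which arrays of that form occur. Besides a necessary and sufficient condition in dual form, valid in every order, we obtain an explicit one: given a power spectrum, cumulant polyspectra of all orders can be prescribed with small amplitude of either sign if and only if certain matrices of reduced polyspectra are bounded. We also describe all pairs formed by a power spectrum and a bispectrum, and find the exact rate of decay that guarantees existence. For $n$-point cumulants, $n\ge3$, the critical Sobolev exponent is $n-1$ when $n$ is odd and $n$ when $n$ is even.

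\textbf{AMS Classification.} 60G60; 44A60; 60H07; 43A90
\end{abstract}

\section{Introduction}

By Schoenberg's theorem \cite{Sch}, a sequence $\{C_l\}$ is the angular power spectrum of an isotropic field on the sphere exactly when $C_l\ge0$ and $\sum(2l+1)C_l<\infty$. For higher moments, the main theorem of Marinucci and Peccati \cite[Theorem 12]{MP} gives a necessary condition: the joint moments and cumulants of the harmonic coefficients are combinations of convolutions of Clebsch--Gordan coefficients. The weights are called \textsl{reduced polyspectra}. This extends work of Hu \cite{Hu}, and has been developed in \cite{MPb,Ter,Mit,CS}. In particular, Terdik \cite{Ter} shows that this form is equivalent to rotational invariance of the cumulants of a \emph{given} field. These results do not say whether a field with given reduced polyspectra exists.

That question arises whenever non-Gaussian maps of the Cosmic Microwave Background are simulated. Contaldi and Magueijo \cite{CM} treat special bispectra. Smith and Zaldarriaga \cite{SZ} add a quadratic term to a Gaussian field, and \cite{RSF,SSZ} add a cubic one; the target spectra are then matched to leading order in the amplitude. Recently Greco and Marinucci \cite{GM} used sparse random waves to match the local model, also to leading order. We know of no exact existence theorem for general polyspectra on the sphere. The criterion proposed in \cite[Proposition 13]{MP} is not valid, as we explain in Section \ref{setting}.

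Our main result, Theorem \ref{main}, is an explicit condition for existence, in every order and with a prescribed power spectrum. The condition is sufficient, and it is also necessary, up to constants depending only on the order, when both signs of the non-Gaussian amplitude are required. The construction starts from the ansatz of \cite{SZ,RSF,SSZ}. The new point is a norm in which all the error terms are bounded independently of the number of multipoles, so that they can be removed exactly.

The paper is organized as follows. Section \ref{setting} fixes the setting, and Section \ref{prelim} collects the tools. Section \ref{dual} gives necessary and sufficient conditions in dual form, with no restriction on the amplitude. Section \ref{prescribed} contains the main theorem, and the complete answer for the power spectrum and the bispectrum. Section \ref{decay} determines the optimal decay conditions. Section \ref{further} discusses the limits of explicit criteria.

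\section{General setting}\label{setting}

We write $dx$ and $dg$ for the uniform probability measures on $S^2$ and $G=SO(3)$, and $\|\cdot\|_p$ for the norm of $L^p=L^p(S^2)$. Let $V_l$ be the space of real spherical harmonics of degree $l$, let $\Pi_l$ be the projection onto it, and let $V$ be the algebraic sum of the $V_l$. For a set $\Lambda$ of multipoles, $V_\Lambda$ and $L^p_\Lambda$ consist of the functions with $\Pi_lf=0$ for $l\notin\Lambda$. The letter $c$ denotes positive constants depending only on the orders involved.

A \textsl{field} is always real, centered, square-integrable, jointly measurable and strongly isotropic (its finite-dimensional laws are invariant under $G$). As in \cite{MP}, we consider two classes: $\mathcal F_n$, the fields with $E|T(x)|^n<\infty$, and the larger class $\mathcal S_n$ of fields with finite spectral moments, $E|a_{lm}|^n<\infty$ for all $l,m$.

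\medskip\noindent\textbf{Definition A.} A $k$-\textsl{array} $A$ is a real $k$-linear form on $V$. It has blocks $A_\bl\in V_{l_1}\otimes\dots\otimes V_{l_k}$, and we set $\|A\|^2=\sum_\bl\|A_\bl\|^2$. It is \textsl{admissible} if it is symmetric and $G$-invariant. The arrays $M_k(T)$ and $K_k(T)$ give the joint moment and the joint cumulant of $\langle T,\phi_1\rangle,\dots,\langle T,\phi_k\rangle$.

\medskip
These two arrays are the polyspectra of order $k-1$ in \cite{MP}, and they are admissible. We identify $V^{\otimes k}$ with the finitely supported arrays, write $\langle A,u\rangle$ for the pairing, and $\odot$ for the symmetrized tensor product. A \textsl{polynomial} is a function $Q(f)=Q_0+\sum_k\langle f^{\otimes k},Q_k\rangle$ with $Q_k\in V^{\otimes k}$ symmetric.

A \textsl{power spectrum} is a sequence $C=\{C_l\}$ satisfying Schoenberg's conditions, and its \textsl{support} is $\{l:C_l>0\}$. We say that $T$ \textsl{realizes} $(C;K_3,\dots,K_n)$ if $E|a_{lm}|^2=C_l$ and $K_k(T)=K_k$ for $3\le k\le n$.

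The argument of \cite[Theorem 12]{MP} (see also \cite{Ter}) shows that a complex $k$-linear form $A$, $k\ge3$, is invariant if and only if
\begin{equation}\label{MP}
A(\overline{Y}_{l_1m_1},\dots,\overline{Y}_{l_km_k})=(-1)^{m_k}\sum_{\lambda}C^{\lambda_1\dots\lambda_{k-3};\,l_k,-m_k}_{l_1m_1\dots l_{k-1}m_{k-1}}\,P_\bl(\lambda)
\end{equation}
for some $P$. Here $\lambda=(\lambda_1,\dots,\lambda_{k-3})$, and the coefficient is
\[
\sum_{\mu}C^{\lambda_1\mu_1}_{l_1m_1l_2m_2}C^{\lambda_2\mu_2}_{\lambda_1\mu_1l_3m_3}\cdots C^{l_k,-m_k}_{\lambda_{k-3}\mu_{k-3}l_{k-1}m_{k-1}}.
\]
By unitarity, $\|A_\bl\|^2=(2l_k+1)\sum_\lambda|P_\bl(\lambda)|^2$. Everything below can thus be read as a statement about the reduced polyspectrum $P$.

\begin{lemma}\label{real}
$P$ defines an admissible array if and only if the right side of \eqref{MP} is symmetric in the pairs $(l_i,m_i)$ and $P_\bl(\lambda)\in i^{\,l_1+\dots+l_k}\mathbb R$.
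\end{lemma}

\begin{proof}
The right side vanishes unless $\sum m_i=0$. Since $\overline Y_{lm}=(-1)^mY_{l,-m}$, the form is real exactly when changing the signs of all $m_i$ conjugates it. Under this change $C^{c\gamma}_{a\alpha b\beta}$ is multiplied by $(-1)^{a+b-c}$ \cite[Chapter 8]{VMK}, so the convolution is multiplied by $(-1)^{l_1+\dots+l_k}$. The convolutions are real and linearly independent, whence $\overline P_\bl=(-1)^{l_1+\dots+l_k}P_\bl$.
\end{proof}

\noindent\textbf{Remarks.} (1) Imaginary odd-parity bispectra are familiar in cosmology \cite{KS}. By Corollary \ref{pair} below they do occur, so the assertion in \cite{MP} that $P$ is always real needs this correction. Also, \cite[Proposition 13]{MP} tests only the entries with all $m_i=0$. It therefore accepts the array whose only non-zero entry is $P_{111}=1$, for which \eqref{MP} is antisymmetric.

(2) We use the random rotation of \cite{MP}. Let $F$ be a random element of $L^n$ with $E\|F\|_n^n<\infty$ and $EF=0$, and let $g$ be uniform and independent of $F$. Then $T(x)=F(g^{-1}x)$ belongs to $\mathcal F_n$. It shares with $F$ every moment array that is invariant, and $E\Phi(T(x))=E\int\Phi(F)\,dx$ for $\Phi\ge0$.

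\section{Preliminary material}\label{prelim}

\subsection{Splitting norms}

\textbf{Definition B.} Let $C$ be a non-negative sequence, and put $\|u\|_C^2=\sum_\bl C_{l_1}\cdots C_{l_s}\|u_\bl\|^2$ for $u\in V^{\otimes s}$. For a symmetric $k$-array $A$ and $1\le s<k$, let $\|A\|_{C,s}\in[0,\infty]$ be the least $b$ such that
\[
|\langle A,u\otimes v\rangle|\le b\,\|u\|_C\|v\|_C,\qquad u\in V^{\otimes s},\ v\in V^{\otimes(k-s)}.
\]
We set $[A]_C=\max_{1\le s<k}\|A\|_{C,s}$, and omit $C$ when $C\equiv1$.

\medskip
These quantities are infinite unless $A$ is supported in $\Lambda^k$, where $\Lambda$ is the support of $C$. In that case $\|A\|_{C,s}$ is the operator norm of the \textsl{whitened} array $\tilde A_\bl=(C_{l_1}\cdots C_{l_k})^{-1/2}A_\bl$, acting from $k-s$ tensor factors to the other $s$. In particular $[A]_C=[\tilde A]\le\|\tilde A\|$.

\begin{lemma}\label{explicit}
Let $A$ be admissible and supported in $\Lambda^k$, and put $\lambda_0=l_1$, $\lambda_{k-2}=l_k$. Let $\mathsf P^{s,\ell}$ be the matrix with entries
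\[
\sqrt{\frac{2l_k+1}{2\ell+1}}\;\frac{P_\bl(\lambda)}{\sqrt{C_{l_1}\cdots C_{l_k}}},\qquad\lambda_{s-1}=\ell,
\]
whose rows are indexed by $(l_1,\dots,l_s;\lambda_1,\dots,\lambda_{s-2})$ and whose columns are indexed by the remaining variables. Then $\|A\|_{C,s}=\sup_\ell\|\mathsf P^{s,\ell}\|_{\rm op}$. In particular, for $k=3$,
\begin{equation}\label{bis}
[A]_C^2=\sup_{l_3}\sum_{l_1,l_2}\frac{|P_{l_1l_2l_3}|^2}{C_{l_1}C_{l_2}C_{l_3}}=\sup_{l_3}\frac1{2l_3+1}\sum_{l_1,l_2}\frac{\|A_\bl\|^2}{C_{l_1}C_{l_2}C_{l_3}}.
\end{equation}
\end{lemma}

\begin{proof}
The tensors multiplying $\sqrt{2l_k+1}\,P_\bl(\lambda)$ in \eqref{MP} are invariant and orthonormal. Isolating the sum over $\mu=\mu_{s-1}$ writes each as $\sum_\mu U^{\ell\mu}_{\rm row}\otimes W^{\ell\mu}_{\rm col}$. The $U$'s are orthonormal, being columns of generalized Clebsch--Gordan matrices. By invariance and Schur's lemma, $W$'s with distinct $(\ell,\mu)$ are orthogonal, and their Gram matrix does not depend on $\mu$. Hence the vectors $\sqrt{2\ell+1}\,W^{\ell\mu}_{\rm col}$ are orthonormal. In these two orthonormal systems, $\tilde A$ is $\bigoplus_\ell\mathsf P^{s,\ell}\otimes I_{2\ell+1}$.
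\end{proof}

\subsection{Diagrams}

Let $I_d$ be the multiple Wiener--It\^o integral with respect to an isonormal process. We use three standard facts.

\emph{Hypercontractivity} \cite[Chapter 5]{Jan}. On the sum of the Wiener chaoses of order at most $d$, all $L^p(\Omega)$ norms with $2\le p<\infty$ are equivalent, with constants depending only on $p$ and $d$.

\emph{The diagram formula} \cite[Chapter 7]{PT}. For symmetric kernels $h_i$, the cumulant $\Cum(I_{d_1}(h_1),\dots,I_{d_m}(h_m))$ is the sum of the contractions of $h_1\otimes\dots\otimes h_m$ along all pairings of the arguments that define a connected graph without loops on $\{1,\dots,m\}$.

\emph{Appell products} \cite{GS}. Random variables with finite moments of order $2r$ have multilinear products ${:}\xi_1\cdots\xi_s{:}$ such that, for $1\le s,t\le r$,
\begin{equation}\label{appell}
E\big[{:}\xi_1\cdots\xi_s{:}\ {:}\xi_{s+1}\cdots\xi_{s+t}{:}\big]=\sum_\pi\prod_{b\in\pi}\Cum(\xi_i:i\in b).
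\end{equation}
The sum is over the partitions all of whose blocks meet both $\{1,\dots,s\}$ and its complement.

The next lemma is the key estimate. Reading a graph as a composition of operators is an idea of Mingo and Speicher \cite{MS}.

\begin{lemma}\label{network}
Take a connected multigraph without loops on $\{1,\dots,m\}$, $m\ge2$, with degrees $d_i$. Let $A_i$ be symmetric $(d_i+1)$-arrays with $[A_i]<\infty$. Let $\mathcal N(\phi_1,\dots,\phi_m)$ be the contraction of the square-summable kernels $A_i(\phi_i,\cdot)$ along the edges. For every proper non-empty $S\subset\{1,\dots,m\}$,
\[
|\langle\mathcal N,u\otimes v\rangle|\le\|u\|\,\|v\|\prod_i[A_i],\qquad u\in V^{\otimes S},\ v\in V^{\otimes S^c}.
\]
\end{lemma}

\begin{proof}
Truncating all multipoles at $L$ does not increase $[A_i]$, and the truncated contractions converge as $L\to\infty$. We may therefore work in finite dimension.

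List first the vertices of $S$, by decreasing graph distance from $S^c$, and then those of $S^c$, by increasing distance from $S$. Orient each edge towards its later endpoint. Regard the free argument $\phi_i$ as incoming if $i\in S$, and as outgoing otherwise.

Each vertex of $S$ has a neighbour closer to $S^c$, which comes later. Each vertex of $S^c$ has a neighbour closer to $S$, which comes earlier. So every vertex has both incoming and outgoing arguments, and $A_i$ maps the former to the latter with norm at most $[A_i]$. As an operator from the factors in $S$ to those in $S^c$, $\mathcal N$ is the composition, in the listed order, of these maps tensored with identities.
\end{proof}

\subsection{Polarization and the Gaunt array}

We use the identity
\begin{equation}\label{polar}
u_1\odot\dots\odot u_n=\frac1{2^nn!}\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\Big(\sum_i\epsilon_iu_i\Big)^{\otimes n},
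\end{equation}
and Bombieri's inequality \cite{BBEM}: for symmetric tensors $p,q$ of orders $s,t$,
\begin{equation}\label{bombieri}
\|p\odot q\|^2\ge\tbinom{s+t}{s}^{-1}\|p\|^2\|q\|^2.
\end{equation}
The \textsl{Gaunt array} $\Gamma(\phi_1,\dots,\phi_n)=\int\phi_1\cdots\phi_n\,dx$ is admissible. Parseval's identity and the addition formula give
\begin{equation}\label{gaunt}
\sum_{l_n}\|\Gamma_\bl\|^2=\prod_{i<n}(2l_i+1).
\end{equation}
Let $R_L$ be convolution with the probability kernel $(L+1)\big(\frac{1+x\cdot y}2\big)^L$. It is a contraction of $L^n$ with range in $V$, and it tends strongly to the identity. It acts on $V_l$ by a number $\theta_{L,l}\in[0,1]$. The invariant polynomial $D_L(f)=\int(R_Lf)^ndx$ satisfies
\begin{equation}\label{DL}
D_L(f)\le\|f\|_n^n,\qquad\langle A,D_L\rangle=\sum_\bl\theta_{L,l_1}\cdots\theta_{L,l_n}\langle A_\bl,\Gamma_\bl\rangle.
\end{equation}

\section{Characterization of polyspectra by duality}\label{dual}

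The two statements of this section follow the method of Riesz and Haviland, in the form used for point processes and random sets in \cite{KLS,LM}. The first applies equally to cumulants, since cumulants and moments up to order $n$ determine each other.

\begin{proposition}\label{joint}
Let $M_2,\dots,M_n$ be admissible, and put $\mathcal L(Q)=Q_0+\sum_{k=2}^n\langle M_k,Q_k\rangle$. Let $\Phi:\mathbb R\to[0,\infty)$ be even and convex, with $\Phi(t)/t^n\to\infty$ as $t\to\infty$. Let $\rho_\Phi$ be the supremum of $\mathcal L(Q)$ over the invariant polynomials of degree at most $n$ with $Q(f)\le\int\Phi(f)\,dx$ on $L^n$. Then, with $\min\emptyset=\infty$,
\[
\rho_\Phi=\min\{E\Phi(T(x)):T\in\mathcal F_n,\ M_k(T)=M_k\text{ for }2\le k\le n\}.
\]
Hence the $M_k$ are the polyspectra of a field in $\mathcal F_n$ if and only if $\rho_\Phi<\infty$ for some such $\Phi$.
\end{proposition}

\begin{proof}
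Taking expectations gives $\rho_\Phi\le E\Phi(T(x))$. Conversely, suppose $\rho_\Phi<\infty$ and put $\Psi(f)=\int\Phi(f)\,dx$. The sublevel sets of $\Psi$ are closed, bounded and convex in $L^n$. They are thus weakly compact, and so compact in the space $\mathbb R^{\mathbb N}$ of coefficient sequences.

Let $\mathcal D$ be the convex set of all $(M_1(F),\dots,M_n(F),t)$, where $F$ is a random element of $L^n$ and $E\Psi(F)\le t<\infty$. It is closed for entrywise convergence. Indeed, a bound on $E\Psi(F)$ gives tightness in $\mathbb R^{\mathbb N}$, and $\Psi$ is lower semicontinuous there. Each polynomial of degree at most $n$ is uniformly integrable, because $|Q|\le\eta\Psi+{\rm const}(Q,\eta)$ for every $\eta>0$.

If $(0,M_2,\dots,M_n,\rho_\Phi)\notin\mathcal D$, separation gives a polynomial $Q$ and $a\ge0$ with $Q\le a\Psi$ on $\{\Psi<\infty\}$ and $\mathcal L(Q)>a\rho_\Phi$. Averaging over $G$ makes $Q$ invariant without changing $\mathcal L(Q)$. The definition of $\rho_\Phi$ is contradicted by $Q/a$ if $a>0$, and by large multiples of $Q$ if $a=0$. So the point lies in $\mathcal D$, and a random rotation gives $T$.

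The last assertion follows from de la Vall\'ee Poussin's criterion: $E|T(x)|^n<\infty$ implies $E\Phi(T(x))<\infty$ for some $\Phi$ as above.
\end{proof}

For a single admissible $n$-array $A$, let $N_\Lambda(A)$ be the supremum of $\langle A,Q\rangle$ over the invariant homogeneous polynomials of degree $n$ with $Q(f)\le\|f\|_n^n$ on $L^n_\Lambda$. We omit $\Lambda$ when it contains every multipole.

\begin{proposition}\label{single}
(a) $A=M_n(T)$ for some $T\in\mathcal F_n$ with paths in $L^n_\Lambda$ if and only if $N_\Lambda(A)<\infty$. In this case $A=EF^{\otimes n}$ for a bounded random element $F$ of $L^n_\Lambda$.

(b) For even $n$, $N(A)<\infty$ if and only if $\langle A,Q\rangle\ge0$ for every non-negative invariant homogeneous $Q$ of degree $n$, and $\sup_L\langle A,D_L\rangle<\infty$.
\end{proposition}

\begin{proof}
(a) Necessity is clear. For the converse we may assume $N_\Lambda(A)\le1$. The unit ball $B$ of $L^n_\Lambda$ is weakly compact, so the arrays $EF^{\otimes n}$ with $F\in B$ form a compact convex set. Averaging over $G$ and scaling give $\langle A,Q\rangle\le\sup_BQ$ for every homogeneous $Q$ of degree $n$. Hence $A$ lies in that set. Multiply $F$ by an independent bounded variable $\zeta$ with $E\zeta=0$ and $E\zeta^n=1$, and rotate at random.

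(b) Necessity follows from (a) and \eqref{DL}. Conversely, if $Q\le\|\cdot\|_n^n$, then $D_L-Q\circ R_L\ge0$. So $\langle A,Q\circ R_L\rangle\le\langle A,D_L\rangle$, and we let $L\to\infty$.
\end{proof}

For $n=2$, part (b) is Schoenberg's theorem. For odd $n$, the polynomials defining $N_\Lambda$ satisfy $|Q|\le\|\cdot\|_n^n$. By \eqref{polar} and H\"older's inequality, random elements $F_i$ of $L^n_\Lambda$ then satisfy
\begin{equation}\label{holder}
|E\langle F_1\otimes\dots\otimes F_n,Q\rangle|\le c\prod_i(E\|F_i\|_n^n)^{1/n}.
\end{equation}

\section{Polyspectra with a prescribed power spectrum}\label{prescribed}

\subsection{An exact construction}

\begin{proposition}\label{chaos}
For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $C$ be a power spectrum with support $\Lambda$. Let $A_2,\dots,A_n$ be admissible arrays, of orders $2,\dots,n$ and supported on multipoles in $\Lambda$, with $[A_k]\le\varepsilon_n$. Then there is a field, lying in the sum of the first $n-1$ Wiener chaoses, whose cumulant arrays whitened by $C$ are $I+A_2,A_3,\dots,A_n$. Here $I$ is the scalar product of $L^2_\Lambda$.
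\end{proposition}

\begin{proof}
Let $\mathcal B$ be the Banach space of families $H=(H_2,\dots,H_n)$ of admissible arrays supported on $\Lambda$, with norm $[H]=\max_k[H_k]$. Let $W$ be an isonormal process over $L^2_\Lambda$, and define
\[
\xi(\phi)=W(\phi)+\sum_{k=2}^n\frac1{k!}\,I_{k-1}\big(H_k(\phi,\cdot)\big).
\]
Since $\|H_k(\phi,\cdot)\|\le[H_k]\|\phi\|_2$, this is a bounded linear map from $L^2_\Lambda$ to $L^2(\Omega)$. Its law is $G$-invariant, because the law of $W$ and the arrays $H_k$ are.

Note that $W(\phi)=I_1(I(\phi,\cdot))$ and $[I]\le1$. By the diagram formula, the $m$-th cumulant array of $\xi$, for $2\le m\le n$, is a finite sum of contractions as in Lemma \ref{network}. Each vertex carries either $I$ or some $H_k/k!$. We sort the terms by the number of vertices of the second kind.
\begin{itemize}
\item If there are none, connectedness forces $m=2$, and the term is $I$.
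\item If there is one, the graph is a star and $k=m$. There are $m$ choices of the centre and $(m-1)!$ pairings, so these terms add up to $H_m$.
\item The remaining terms add up to an admissible array $\mathcal R_m(H)$. Each is a multilinear expression with at least two factors taken from $H$.
\end{itemize}
Lemma \ref{network} gives $\mathcal R(H)\in\mathcal B$ and, for some $b=b(n)\ge1$,
\[
[\mathcal R(H)-\mathcal R(H')]\le b\max([H],[H'])\,[H-H']\qquad\text{if }[H],[H']\le1.
\]
Put $\varepsilon_n=1/(4b)$. As $\mathcal R(0)=0$, the map $H\mapsto A-\mathcal R(H)$ sends the closed ball of radius $2\varepsilon_n$ into itself, with Lipschitz constant at most $1/2$. At its fixed point, $\xi$ has the cumulant arrays $I+A_2,A_3,\dots,A_n$.

Finally, let $\{e_{lm}\}$ be real orthonormal harmonics, and put $\psi_x=\sum_{l,m}\sqrt{C_l}\,e_{lm}(x)\,e_{lm}$. Then $\|\psi_x\|_2^2=\sum(2l+1)C_l<\infty$, the map $x\mapsto\psi_x$ is continuous, and $\psi_{gx}=g\psi_x$. A measurable version of $T(x)=\xi(\psi_x)$ is therefore a field, and $\langle T,e_{lm}\rangle=\sqrt{C_l}\,\xi(e_{lm})$.
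\end{proof}

\subsection{Existence and characterization in arbitrary order}

\begin{theorem}\label{main}
Let $C$ be a power spectrum, and let $K_3,K_4,\dots$ be admissible arrays. The constants below depend only on their subscripts.
\begin{enumerate}
\item[(a)] If $[K_k]_C\le\varepsilon_n$ for $3\le k\le n$, then $(C;K_3,\dots,K_n)$ is realized by a field with finite moments of all orders.
\item[(b)] If $(C;K_3,\dots,K_{2r})$ and $(C;-K_3,\dots,-K_{2r})$ are both realized in $\mathcal S_{2r}$, then $\|K_{s+t}\|_{C,s}\le c_r$ whenever $1\le s,t\le r$ and $s+t\ge3$. In particular $[K_k]_C\le c_r$ for $3\le k\le r+1$.
\item[(c)] The following are equivalent: (i) for every $n$, the family $(C;zK_3,\dots,zK_n)$ is realized in $\mathcal F_n$ for all real $z$ in a neighbourhood of $0$; (ii) $[K_k]_C<\infty$ for every $k\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{chaos} with $A_2=0$ and $A_k=\tilde K_k$, together with hypercontractivity. Part (c) follows from (a) and (b).

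For (b), let $T$ realize the first family. Apply \eqref{appell} to the whitened variables $\langle T,C^{-1/2}\phi\rangle$, $\phi\in V_\Lambda$, whose second cumulant is $\tilde K_2=I$. The left side defines a bilinear form $\Omega_{s,t}$ on $V_\Lambda^{\otimes s}\times V_\Lambda^{\otimes t}$. In operator norm,
\begin{equation}\label{CS}
\Omega_{s,s}\ge0,\qquad\|\Omega_{s,t}\|_{\rm op}^2\le\|\Omega_{s,s}\|_{\rm op}\|\Omega_{t,t}\|_{\rm op}.
\end{equation}
The right side gives $\Omega_{s,t}=\tilde K_{s+t}+B_{s,t}$, where $B_{s,t}$ collects the partitions with at least two blocks. Up to a permutation of the factors, each term of $B_{s,t}$ is a tensor product of operators $\tilde K_{s'+t'}$ with $1\le s'<s$ and $1\le t'<t$.

Put $\omega_p=\max_{s,t\le p}\|\tilde K_{s+t}\|_s$, so that $\omega_1\le1$. Let $2\le p\le r$, and suppose that $\omega_{p-1}$ has been bounded by a constant. Operator norms multiply under tensor products, so $\|B_{s,t}\|_{\rm op}\le c$ for $s,t\le p$. The same holds for the field realizing the second family, whose cumulants have the same norms.

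Positivity of $\Omega_{p,p}$ for the two fields gives $\langle\pm\tilde K_{2p},u\otimes u\rangle\ge-c\|u\|^2$. This bilinear form is symmetric, so $\|\tilde K_{2p}\|_p\le c$. Thus $\Omega_{s,s}$ is bounded by a constant for all $s\le p$. By \eqref{CS}, so are $\Omega_{s,t}$ and $\tilde K_{s+t}=\Omega_{s,t}-B_{s,t}$ for all $s,t\le p$. This bounds $\omega_p$, and induction concludes the proof.
\end{proof}

\noindent\textbf{Remark.} The theorem gives the order of magnitude of the largest possible amplitude. Fix $K_3,\dots,K_n$, put $\nu=\max_k[K_k]_C$, and set $K_k=0$ for $n<k\le2n-2$. Let $z^*$ be the supremum of the $z\ge0$ for which both families $(C;\pm zK_3,\dots,\pm zK_{2n-2})$, with a common sign, are realized. Then
\[
\varepsilon_{2n-2}/\nu\le z^*\le c_{n-1}/\nu .
\]

\subsection{The highest order, when it is odd}

\begin{lemma}\label{powers}
Let $n$ be odd, and let $A$ be admissible and supported in $\Lambda^n$. Then $A=\sum_jf_j^{\otimes n}$, with $f_j\in V_\Lambda$ and $\sum_j\|\Pi_lf_j\|_2^n<\infty$ for each $l$. If $N_\Lambda(A)<\infty$, one can require $\sum_j\|f_j\|_n^n<\infty$.
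\end{lemma}

\begin{proof}
As $n$ is odd, real coefficients can be absorbed into $n$-th powers. Expand $A=\sum_{\alpha\ge1}b_\alpha\,e_{\alpha,1}\odot\dots\odot e_{\alpha,n}$ over the distinct monomials in the $e_{lm}$, with $e_{\alpha,n}$ of the largest degree. Apply \eqref{polar} with $u_i=2^{-\alpha}e_{\alpha,i}$ for $i<n$ and $u_n=2^{\alpha(n-1)}b_\alpha e_{\alpha,n}$. For a given $l$, only finitely many $\alpha$ have largest degree $l$. For the others, the resulting functions satisfy $\|\Pi_lf\|_2\le n2^{-\alpha}$. This proves the first claim.

For the second, write $A=EF^{\otimes n}$ by Proposition \ref{single}, and normalize so that $\|F\|_n\le1$. Let $F_0=0$. For $k\ge1$, choose $F_k$ with countably many values in $V_\Lambda$ and $\|F_k-F\|_n\le2^{-k}$. Then $A=\sum_{k\ge0}E[F_{k+1}^{\otimes n}-F_k^{\otimes n}]$, and each expectation is a countable sum. Each difference is a sum of $n$ symmetric products, with one factor $F_{k+1}-F_k$ and the others equal to $F_k$ or $F_{k+1}$. Rescale the factors to equal norms and apply \eqref{polar}. This gives powers $f^{\otimes n}$ with $\sum\|f\|_n^n\le c\,2^{-k}$.
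\end{proof}

\begin{theorem}\label{odd}
Let $n\ge3$ be odd, and let $C$ be a power spectrum with support $\Lambda$. Let $K_3,\dots,K_n$ be admissible and supported on multipoles in $\Lambda$, with $[K_k]_C\le\varepsilon_n/2$ for $3\le k<n$. Then $(C;K_3,\dots,K_n)$ is realized in $\mathcal S_n$, whatever the size of $K_n$. It is realized in $\mathcal F_n$ if and only if $N_\Lambda(K_n)<\infty$.
\end{theorem}

\begin{proof}
Write $K_n=\sum f_j^{\otimes n}$ as in Lemma \ref{powers}. Each $\|C^{-1/2}f_j\|_2$ is finite, so we can choose $p_j\in(0,1]$ with
\begin{equation}\label{rare}
\sum_jp_j^{1/n}\big(1+\|C^{-1/2}f_j\|_2\big)^n\le\varepsilon_n/2.
\end{equation}
Put $p=\sum p_j$. Let $F$ equal $p_j^{-1/n}gf_j$ with probability $p_j/p$, where $g$ is uniform. Let $Y$ be the sum of a Poisson$(p)$ number of independent copies of $F$, minus its mean. By \eqref{rare}, $E\|F\|_2^2<\infty$, so $Y$ is a field.

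We have $pE\|\Pi_lF\|_2^n=\sum\|\Pi_lf_j\|_2^n$ and $pE\|F\|_n^n=\sum\|f_j\|_n^n$. Hence $Y\in\mathcal S_n$, and we can arrange $Y\in\mathcal F_n$ if $N_\Lambda(K_n)<\infty$. The cumulants of $Y$ are
\[
K_k(Y)=pEF^{\otimes k}=\sum_jp_j^{1-k/n}\int_G(gf_j)^{\otimes k}dg,\qquad2\le k\le n.
\]
For $k=n$ this equals $K_n$, by invariance. For $k<n$, \eqref{rare} gives $[K_k(Y)]_C\le\varepsilon_n/2$. Take an independent field $X$ from Proposition \ref{chaos}, with
\[
A_2=-\tilde K_2(Y),\qquad A_k=\tilde K_k-\tilde K_k(Y)\quad(3\le k<n),\qquad A_n=0.
\]
Then $X+Y$ realizes the family.

Conversely, let $T\in\mathcal F_n$ realize it, and let $T^1,T^2,\dots$ be independent copies. Writing $\pi(i)$ for the number of the block containing $i$, we have
\begin{equation}\label{copies}
K_n(T)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\;E\big[T^{\pi(1)}\otimes\dots\otimes T^{\pi(n)}\big],
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. So $N_\Lambda(K_n)<\infty$ by \eqref{holder}.
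\end{proof}

For $n=3$ the smallness hypothesis is empty, and we obtain a complete description.

\begin{corollary}\label{pair}
A pair $(C,P)$ consists of the power spectrum and the reduced bispectrum of a field in $\mathcal S_3$ if and only if $C$ satisfies Schoenberg's conditions, $P$ satisfies the conditions of Lemma \ref{real}, and $P_{l_1l_2l_3}=0$ whenever $C_{l_1}C_{l_2}C_{l_3}=0$. The field can be taken in $\mathcal F_3$ if and only if, in addition, the corresponding array has $N_\Lambda(K_3)<\infty$.
\end{corollary}

\noindent\textbf{Example.} Let all $C_l>0$, and consider the bispectrum of local type
\[
(K_3)_\bl=z\,(C_{l_1}C_{l_2}+C_{l_1}C_{l_3}+C_{l_2}C_{l_3})\,\Gamma_\bl,\qquad z\ne0.
\]
By Corollary \ref{pair}, it is realized exactly in $\mathcal S_3$, together with $C$, for every $z$. On the other hand, the square of the bracket is at least $4C_{l_1}C_{l_2}C_{l_3}^2$. So \eqref{bis} and \eqref{gaunt} give $[K_3]_C^2\ge4z^2C_{l_3}\sum_{l_1}(2l_1+1)=\infty$. If $K_4=0$, then \eqref{CS} forces $[K_3]_C\le\sqrt2$. Hence no such field has a vanishing cumulant trispectrum, however small $z$ is. This obstruction is of the kind found by Suyama and Yamaguchi \cite{SY}. Theorem \ref{main} shows that, for small amplitudes, it is the only obstruction to realizing $(C;K_3,0)$.

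\section{Optimal decay conditions}\label{decay}

We now leave the power spectrum free, and ask how fast the polyspectra must decay. Let $A^{[j]}$ be the part of $A$ with $2^j\le1+\max_il_i<2^{j+1}$, $j\ge0$.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $\beta_{k,j}\ge0$. In order that all admissible $K_3,\dots,K_n$ with $\|K_k^{[j]}\|\le\beta_{k,j}$ be the cumulant arrays of a field in $\mathcal F_n$, it is necessary and sufficient that, for each $3\le k\le n$,
\begin{align}
\textstyle\sum_j2^{(k-1)j}\beta_{k,j}&<\infty&&\text{if $k=n$ is odd},\label{D1}\\
\textstyle\sum_j(2^{2j}\beta_{3,j})^{2/3}&<\infty&&\text{if $k=3<n$},\label{D2}\\
\textstyle\sum_j(2^{kj}\beta_{k,j})^{2/k}&<\infty&&\text{in all other cases}.\label{D3}
\end{align}
If only $K_n$ is prescribed, the condition for $k=n$ is again necessary and sufficient.
\end{theorem}

\begin{corollary}
For $n\ge3$, the condition $\sum_\bl(1+\max_il_i)^{2\sigma}\|A_\bl\|^2<\infty$ forces an admissible $n$-array to equal $K_n(T)$ for some $T\in\mathcal F_n$ if and only if $\sigma>n-1$ for odd $n$, and $\sigma>n$ for even $n$.
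\end{corollary}

The corollary follows from the Cauchy--Schwarz inequality in one direction, and from the choice $\beta_{n,j}=2^{-\sigma j}/(j+1)$ in the other.

\subsection{Sufficiency}

Let $U_j=\bigoplus_{l<2^{j+1}-1}V_l$, a space of dimension less than $4^{j+1}$. For each $(k,j)$ covered by \eqref{D2} or \eqref{D3}, put $A=K_k^{[j]}$ and $\beta=\|A\|$, and suppose $\beta>0$. We choose a power spectrum on the multipoles of $U_j$ with $[A]_C\le\varepsilon_n$.

If $k\ge4$, take $C_l=(\beta/\varepsilon_n)^{2/k}$. The variance $\sum(2l+1)C_l$ is then at most $c(2^{kj}\beta)^{2/k}$. If $k=3$, put $\delta=(2^{-j}\beta)^{2/3}$ and take
\[
C_l=\delta+\frac1{\varepsilon_n^2\delta^2(2l+1)}\sum_{l_1,l_2}\|A_{l_1l_2l}\|^2.
\]
Then $[A]_C\le\varepsilon_n$ by \eqref{bis}, and the variance is at most $4^{j+1}\delta+\beta^2/(\varepsilon_n\delta)^2\le c(2^{2j}\beta)^{2/3}$.

Proposition \ref{chaos} gives independent fields $T_{k,j}$, whose only non-zero cumulant of order between $3$ and $n$ is $K_k^{[j]}$. Their variances are summable. By hypercontractivity their sum converges in every $L^p(\Omega)$, $p<\infty$, and the cumulants add.

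For odd $n$, it remains to add an independent field with cumulants $0,\dots,0,K_n$ in orders $3,\dots,n$. By Theorem \ref{odd}, with any strictly positive $C$, it suffices to show $N(K_n)<\infty$. Let $A=K_n^{[j]}$, and let $W_1,\dots,W_{n-1}$ be independent standard Gaussian vectors in $U_j$. Define $\eta\in U_j$ by $\langle\eta,\phi\rangle=A(W_1,\dots,W_{n-1},\phi)$. Then
\[
A=E[W_1\otimes\dots\otimes W_{n-1}\otimes\eta].
\]
By invariance, $EW_i(x)^2\le4^{j+1}$ and $E\eta(x)^2=\|A\|^2$ for all $x$. Hypercontractivity and \eqref{holder} give $N(A)\le c\,2^{(n-1)j}\|A\|$, and we sum over $j$.

\subsection{Necessity}

We treat one $k$ at a time, write $\beta_j=\beta_{k,j}$, and set the other arrays equal to zero. Steps 1 and 4, which cover $k=n$, do not use the other arrays.

\medskip\noindent\emph{Step 1: $k=n$ odd.} In \eqref{gaunt}, take $2^j\le1+l_1\le\frac32 2^j$ and $l_2,\dots,l_{n-1}\le2^j/(2n)$. The non-zero terms have $l_n\le l_1+\dots+l_{n-1}$, so they lie in the $j$-th dyadic block. Thus $\|\Gamma^{[j]}\|\ge c\,2^{(n-1)j}$. Let $K_n=\sum_j\beta_j\Gamma^{[j]}/\|\Gamma^{[j]}\|$. If this is the cumulant array of a field in $\mathcal F_n$, then $N(K_n)<\infty$ by \eqref{copies} and \eqref{holder}. All terms in the sum \eqref{DL} are non-negative. Fatou's lemma gives $\sum_j\beta_j\|\Gamma^{[j]}\|\le N(K_n)$, which is \eqref{D1}.

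\medskip\noindent\emph{Step 2: test arrays.} Let $y_l$ be the positive multiple of $(x_1+ix_2)^l$ of unit norm. It is a highest weight vector, so $y_l^{\otimes s}$ generates an irreducible representation of degree $sl$. Its Hermitian matrix coefficient is $(gy_l,y_l)=u(g)^l$, where $|u(g)|$ is uniform on $[0,1]$ (in Euler angles, $|u|=\cos^2(\vartheta/2)$). For $2\le r\le n$ and $l\ge1$, put $l'=(r-1)l$ and
\[
\tau_l=\sqrt{2l'+1}\int_G(gy_l)^{\otimes(r-1)}\otimes\overline{gy_{l'}}\,dg .
\]
This tensor is invariant. It is real, because the half-turn about the $x_1$-axis conjugates every $y_l$. Also $\|\tau_l\|^2=(2l'+1)\int|u|^{2l'}dg=1$. The symmetrizations $\hat\tau_l$ are mutually orthogonal, with squared norm $1$ if $r=2$ and $1/r$ otherwise.

Let $J_j=\{l:2^j\le1+l'<2^{j+1}\}$. From now on $j$ is large, so that $|J_j|\ge2^j/n$ and $\min J_j\ge2^j/n$. Let $q_j^{(r)}$ be the positive multiple of $\sum_{l\in J_j}\hat\tau_l$ with norm one. It is admissible, and lies in the $j$-th dyadic block. The same is true of the products $q_j^{(r)}\odot q_j^{(s)}$, whose norms are at most one.

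Now let $T$ be any field, with power spectrum $C$. Put
\[
v_j=\sum_{2^j/n\le l<2^{j+1}-1}(2l+1)C_l,\qquad\delta_j=2n^24^{-j}v_j,
\]
so that $\sum v_j<\infty$. Let $\Lambda_j$ be the set of $l$ in this range with $C_l\le\delta_j$. By Markov's inequality, at most $2^j/(4n)$ multipoles of the range are excluded. So $J_j'=\{l\in J_j:l,l'\in\Lambda_j\}$ contains at least half of $J_j$.

Let $p_j^{(r)}$ be the restriction of $q_j^{(r)}$ to multipoles in $\Lambda_j$. Then $\frac12\le\|p_j^{(r)}\|^2\le1$. Restriction is an orthogonal projection that respects products. So \eqref{bombieri} gives
\begin{equation}\label{test}
\langle q_j^{(r)}\odot q_j^{(s)},\,p_j^{(r)}\otimes p_j^{(s)}\rangle=\|p_j^{(r)}\odot p_j^{(s)}\|^2\ge c,
\end{equation}
while arrays in other dyadic blocks pair to zero with this test tensor. Note that \eqref{D3} follows once we show $\beta_j\le c\,\delta_j^{k/2}$.

\medskip\noindent\emph{Step 3: $k=2r+1<n$.} Suppose that the only non-zero cumulant of $T$ of order between $3$ and $k+1$ is $K_k$. In \eqref{appell}, only pair partitions contribute to $\Omega_{r,r}$ and $\Omega_{r+1,r+1}$, whereas $\Omega_{r,r+1}=\tilde K_k$. So \eqref{CS} gives $\|K_k\|_{C,r}\le(r+1)!$.

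If $r\ge2$, take $K_k=\sum_j\beta_j\,q_j^{(r)}\odot q_j^{(r+1)}$. Since $\|p_j^{(r)}\|_C\le\delta_j^{r/2}$, \eqref{test} gives $\beta_j\le c\,\delta_j^{k/2}$.

If $r=1$, take $K_3=\sum_j\beta_jq_j^{(3)}$. Its restriction to $\Lambda_j$ has Hilbert--Schmidt norm at least $\beta_j/\sqrt2$. As an operator, this restriction has rank less than $4^{j+1}$ and norm at most $2\delta_j^{3/2}$. Hence $\beta_j\le c\,2^j\delta_j^{3/2}=c\,2^{-2j}v_j^{3/2}$, which gives \eqref{D2}.

\medskip\noindent\emph{Step 4: $k=2r\ge4$.} Suppose that $K_k(T)=-\sum_j\beta_j\,q_j^{(r)}\odot q_j^{(r)}$, with no assumption on the other cumulants. Write $p=p_j^{(r)}$ and $\delta=\delta_j$. By \eqref{test}, it is enough to prove
\begin{equation}\label{lower}
\langle K_k(T),p\otimes p\rangle\ge-c\,\delta^r.
\end{equation}

We first show that, if $r\ge3$,
\begin{equation}\label{hyper}
E\langle T,\phi\rangle^k\le c\,C_l^r\qquad\text{for all }\phi\in V_l\text{ with }\|\phi\|_2=1.
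\end{equation}
Each $\tau_l$ involves two distinct multipoles, so $\langle T,\phi\rangle$ has $k$-th cumulant zero. If $C_l>0$, let $\xi=\langle T,\phi\rangle/\sqrt{C_l}$ and $m=E\xi^k\ge1$. H\"older's inequality gives $E|\xi|^h\le m^{(h-2)/(k-2)}$ for $2\le h\le k$. The vanishing of the cumulant expresses $m$ as a combination of products of at least two such moments, of total order $k$. Thus $m\le c\,m^{(k-4)/(k-2)}$, and \eqref{hyper} follows.

Next, take independent copies $T^1,T^2,\dots$ of $T$. For $a=(a_1,\dots,a_r)$, put $X_a=\langle T^{a_1}\otimes\dots\otimes T^{a_r},p\rangle$. We claim that
\begin{equation}\label{mixed}
EX_a=0\quad\text{and}\quad EX_a^2\le c\,\delta^r\qquad\text{if $a$ is not constant}.
\end{equation}
We have $p=\alpha\sum_{l\in J_j'}\hat\tau_l$ with $\alpha^2|J_j|\le r$. So it suffices to show, for each non-constant $a$, that the variables $Z_l=\langle T^{a_1}\otimes\dots\otimes T^{a_r},\tau_l\rangle$, $l\in J_j'$, are centered and orthogonal, with $EZ_l^2\le c\,\delta^r$.

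Choose a value $b\ne a_r$ that occurs $s\ge1$ times in $a$. Then
\[
Z_l=\sqrt{2l'+1}\int_GS_l(g)\,S_l'(g)\,dg,\qquad S_l(g)=\langle(T^b)^{\otimes s},(gy_l)^{\otimes s}\rangle,
\]
where $S_l'(g)$ is the product of the other $r-s$ factors, and is independent of $T^b$. The law of $T^b$ is invariant, and the representations of degrees $sl$ are non-trivial and pairwise inequivalent. By Schur's lemma, $ES_l(g)=0$, the processes $S_l$ are orthogonal for distinct $l$, and
\[
\big|E[S_l(g)\overline{S_l(h)}]\big|=E|S_l(e)|^2\,|u(h^{-1}g)|^{sl},
\]
where $e$ is the identity. So the $Z_l$ are centered and orthogonal. Since $|E[S_l'(g)\overline{S_l'(h)}]|\le E|S_l'(e)|^2$, we also get
\[
EZ_l^2\le\frac{2l'+1}{sl+1}\,E|S_l(e)S_l'(e)|^2\le c\,C_l^{r-1}C_{l'}\le c\,\delta^r.
\]
The middle inequality is immediate from independence if $r=2$. If $r\ge3$, it follows from H\"older's inequality and \eqref{hyper}. This proves \eqref{mixed}.

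Finally, by \eqref{copies} with $k$ in place of $n$, the left side of \eqref{lower} is a combination of terms $E[X_aX_{a'}]$. Here $a$ and $a'$ are the two halves of $(\pi(1),\dots,\pi(k))$. Exactly two partitions have both halves constant, and together they contribute $w^2=\Var\langle T^{\otimes r},p\rangle$. In every other term one factor is centered, so the term is a covariance. By \eqref{mixed}, it is at most $c\,\delta^{r/2}(w+\delta^{r/2})$ in absolute value. The total is therefore at least $w^2-c\,\delta^{r/2}w-c\,\delta^r\ge-c'\delta^r$. This is \eqref{lower}, and Theorem \ref{sharp} is proved.\qed

\section{Further issues}\label{further}

\subsection{The limits of explicit criteria}

Propositions \ref{joint} and \ref{single} are exact but not explicit. Theorem \ref{main} is explicit, but determines the largest amplitude only up to constants. A simple exact test should not be expected, since already for the trispectrum the problem is NP-hard.

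To see this, let $T=\sum_{i=1}^d\zeta_iX_i$, where the $X_i$ are independent and uniform on the unit spheres of the spaces $V_i$, and independent of $\zeta$. Then $M_4(T)$ is a linear function $M^B$ of the matrix $B_{ij}=E\zeta_i^2\zeta_j^2$, and we extend this function to all symmetric $B$. If $M^B$ is the fourth moment array of some field $T'$, then $B_{ij}=E[\|\Pi_iT'\|_2^2\|\Pi_jT'\|_2^2]$. Hence $M^B$ is the fourth moment array of a field exactly when $B$ is completely positive, that is, the matrix of second moments of a non-negative random vector. Deciding complete positivity is NP-hard \cite{DG}.

\subsection{The hypotheses of the converse}

Theorem \ref{main}(b) uses both signs, and cumulants beyond the order that it bounds. Neither feature can simply be dropped. If $Z$ is Gaussian with infinitely many non-zero $C_l$, and $\zeta$ is an independent bounded variable with $\zeta^2$ non-constant, then $K_4(\zeta Z)$ is a positive multiple of $K_2(Z)\odot K_2(Z)$, whose splitting norm is infinite. And by Theorem \ref{odd}, an odd cumulant is not constrained by lower ones. We have not determined the best constants $\varepsilon_n$ and $c_r$, nor an explicit expression equivalent to $N(A)$ for odd $n$.

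\begin{thebibliography}{99}
\bibitem{BBEM} B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, Products of polynomials in many variables, \emph{J. Number Theory} 36 (1990).
\bibitem{CS} R. N. Cahn and Z. Slepian, Isotropic $N$-point basis functions and their properties, arXiv:2010.14418.
\bibitem{CM} C. R. Contaldi and J. Magueijo, Generating non-Gaussian maps with a given power spectrum and bispectrum, arXiv:astro-ph/0101512.
\bibitem{DG} P. J. C. Dickinson and L. Gijben, On the computational complexity of membership problems for the completely positive cone and its dual, \emph{Comput. Optim. Appl.} 57 (2014).
\bibitem{GS} L. Giraitis and D. Surgailis, Multivariate Appell polynomials and the central limit theorem, in \emph{Dependence in Probability and Statistics}, Birkh\"auser, 1986.
\bibitem{GM} G. Greco and D. Marinucci, Sparsity for isotropic spherical random fields, arXiv:2601.21535.
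\bibitem{Hu} W. Hu, The angular trispectrum of the CMB, arXiv:astro-ph/0105117.
\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{KS} M. Kamionkowski and T. Souradeep, The odd-parity CMB bispectrum, \emph{Phys. Rev. D} 83 (2011).
\bibitem{KLS} T. Kuna, J. L. Lebowitz and E. R. Speer, Necessary and sufficient conditions for realizability of point processes, \emph{Ann. Appl. Probab.} 21 (2011).
\bibitem{LM} R. Lachi\`eze-Rey and I. Molchanov, Regularity conditions in the realisability problem with applications to point processes and random closed sets, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{MP} D. Marinucci and G. Peccati, Representations of $SO(3)$ and angular polyspectra, arXiv:0807.0687. Statement numbers refer to the 2008 preprint.
\bibitem{MPb} D. Marinucci and G. Peccati, \emph{Random Fields on the Sphere}, Cambridge University Press, 2011.
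\bibitem{MS} J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices, \emph{J. Funct. Anal.} 262 (2012).
\bibitem{Mit} E. Mitsou et al., General and consistent statistics for cosmological observations, arXiv:1905.01293.
\bibitem{PT} G. Peccati and M. S. Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.
\bibitem{RSF} D. M. Regan, E. P. S. Shellard and J. R. Fergusson, General CMB and primordial trispectrum estimation, arXiv:1004.2915.
\bibitem{Sch} I. J. Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} 9 (1942).
\bibitem{SSZ} K. M. Smith, L. Senatore and M. Zaldarriaga, Optimal analysis of the CMB trispectrum, arXiv:1502.00635.
\bibitem{SZ} K. M. Smith and M. Zaldarriaga, Algorithms for bispectra: forecasting, optimal analysis, and simulation, arXiv:astro-ph/0612571.
\bibitem{SY} T. Suyama and M. Yamaguchi, Non-Gaussianity in the modulated reheating scenario, \emph{Phys. Rev. D} 77 (2008).
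\bibitem{Ter} G. Terdik, Angular spectra for non-Gaussian isotropic fields, arXiv:1302.4049.
\bibitem{VMK} D. A. Varshalovich, A. N. Moskalev and V. K. Khersonskii, \emph{Quantum Theory of Angular Momentum}, World Scientific, 1988.
\end{thebibliography}

\end{document}
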